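\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Yt}{\widetilde Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\intercal}
\newcommand{\FRS}{F_{\rm RS}}

\begin{document}
\title{Overlap profile concentration and a general replica formula\\ in optimal Bayesian inference}
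\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a general criterion under which the replica symmetric formula for the mutual information is exact. A signal with $n$ vectorial components and a possibly correlated prior is observed through a nonlinear map in Gaussian noise, in addition to arbitrary other data. We prove the formula, with a non-asymptotic error bound, whenever the free energy concentrates and the gradient of the two-replica kernel has small Gaussian width. The model needs no exchangeability, no convexity and no finite-dimensional order parameter. The main step shows that, under one small deterministic perturbation, the $n$ local overlap matrices concentrate against $e^{o(n)}$ test directions at once. As applications, we obtain the mutual information of rank-one estimation on every weighted hypergraph with spread-out weights, and the exact threshold for weak recovery in high-dimensional multi-reference alignment of signals with flat spectrum.
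\end{abstract}

\section{Introduction}
Many predictions of the replica method for high-dimensional Bayesian inference are now theorems. Examples include low-rank matrix and tensor estimation \cite{XXT,LM,BM,EK,LBM,MourratFR} and generalized linear models \cite{GLM}. Most proofs use the same mechanism: when the statistician knows the model, a weak side channel makes the overlap between the signal and a posterior sample concentrate. Barbier \cite{Barbier} established this for signals with vectorial components, for any prior and likelihood whose free energy concentrates. The reason for wanting such a statement is that a replica symmetric formula should follow from it.

That second step has been taken for one family of models at a time. Reeves \cite{Reeves} treated matrix tensor products. Chen, Mourrat and Xia \cite{CMX} treated all finite-rank tensors, provided the free energy of the prior has a continuously differentiable limit. Noise levels with a block structure, and limits of such structures, are studied in \cite{ACCM,BR,GKKZ}, slowly growing ranks in \cite{BKR}, and generative priors in \cite{Aubin}. In these works the interaction is a function of a bounded or slowly growing number of averaged overlaps.

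Many natural problems have no such order parameter. If products of pairs of components are observed along the edges of an arbitrary graph of large degree, then each vertex sees the overlap of its own neighborhood. In multi-reference alignment there is one overlap for each of the possible shifts of the signal. For Gibbs measures without disorder, the analogous difficulty has a general solution. The naive mean-field approximation is exact when the gradient of the Hamiltonian has low complexity, as shown by Chatterjee and Dembo \cite{CD} and Eldan \cite{Eldan}; see also \cite{BaMu,Austin}. That theory does not apply to the posterior of a spiked model, whose random Hamiltonian has high complexity.

In this paper we prove the corresponding theorem for inference. The function that must have low complexity is the kernel $\Phi(x)\cdot\Phi(x')$, where $\Phi$ is the map observed in Gaussian noise. Under this condition the replica symmetric formula is exact, including across first order phase transitions and for correlated priors. The proof rests on a stronger form of overlap concentration. We keep all $n$ local overlap matrices, which we call the \emph{overlap profile}, and show that no event of probability $e^{-o(n)}$ can bias them on average.

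Several ingredients come from earlier work. The vectorial Gaussian perturbation and the split into thermal and quenched fluctuations follow \cite{Barbier}. The sup-inf form of the formula and the use of joint convexity in all signal-to-noise ratios are from \cite{Reeves,CMX}. Mourrat \cite{MourratNC} obtains concentration at points where the free energy is touched by a smooth function, and we use that idea in dimension of order $n$. Our thermal estimate is related to the pinning lemma \cite{Montanari}. The new elements are the uniform concentration theorem and a short argument that derives the formula from it without any differentiability assumption on a limit.

Section~\ref{sec:setting} gives the setting and examples. Section~\ref{sec:pert} introduces the perturbation and states the results. Overlap concentration is proved in section~\ref{sec:conc} and the replica formula in section~\ref{sec:formula}. Sections~\ref{sec:hyper} and \ref{sec:mra} contain the proofs of the two applications.

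\section{Optimal Bayesian inference with a mean-field kernel}\label{sec:setting}
\subsection{Setting}
We write $A\cdot B$ and $|A|$ for the Euclidean inner product and norm of vectors, matrices, or tuples of these. Let $\cS_+$ be the cone of $n$-tuples of symmetric positive semidefinite $K\times K$ matrices, and write $A\succeq B$ if $A-B\in\cS_+$.

Let $\cX$ be a compact subset of the unit ball of $\RR^K$. The signal $X=(X_i)_{i\le n}\in\cX^n$ has an arbitrary prior $P_0$. It comes with \emph{base data} $\Yt$, which have an arbitrary joint law with $X$ and may be absent. Known random hyper-parameters count as part of $\Yt$. In addition the statistician observes
\begin{align}\label{model}
Y=\Phi(X)+Z\,,
\end{align}
where $\Phi:\cX^n\to\ell^2$ is bounded and measurable, and $Z$ has independent ${\cal N}(0,1)$ coordinates. The whole model is known to the statistician. Our aim is to compute $I(X;Y|\Yt)$.

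For a posterior sample $x$, the \emph{overlap profile} is
\begin{align*}
Q\equiv(Q_i)_{i\le n}\equiv(X_ix_i^\T)_{i\le n}\in\cQ\,,\qquad \cQ\equiv\big({\rm conv}\{yy'^\T:y,y'\in\cX\}\big)^n\,.
\end{align*}
The usual overlap matrix is $\frac1n\sum_iQ_i$. We set $\cQ_+\equiv\cQ\cap\cS_+$.

The channel \eqref{model} is determined by its \emph{two-replica kernel} $\Phi(x)\cdot\Phi(x')$. We assume that this kernel has the form
\begin{align}\label{kernel}
\Phi(x)\cdot\Phi(x')=\cH\big((x_ix_i'^\T)_{i\le n}\big)\,,\qquad \cH(q)=\sum_{p\ge0}B_p\cdot q^{\otimes p}\,.
\end{align}
Here a tuple $q$ is identified with a block diagonal $nK\times nK$ matrix, each $B_p$ is symmetric positive semidefinite, and the series converges for all $q$.

For a finite alphabet, \emph{every} map $\Phi$ has this form. Encode the letters by the basis vectors of $\RR^K$ and take $\cH(q)=\sum_{\sigma,\sigma'}\Phi(\sigma)\cdot\Phi(\sigma')\prod_iq_i(\sigma_i,\sigma_i')$.

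The function $\cH$ need not be convex. However, tensor products of positive semidefinite matrices are positive semidefinite, so expanding the tensor powers gives
\begin{align}\label{dirconv}
\nabla\cH(q)\in\cS_+\quad\text{and}\quad \cH(q')\ge\cH(q)+\nabla\cH(q)\cdot(q'-q)\qquad\text{whenever } q'\succeq q\succeq0\,.
\end{align}

Only the derivatives of $\cH$ along $\cQ$ enter our bounds. Let $\Pi$ be the orthogonal projection of $\RR^{K\times K}$ on the span of the differences of matrices $yy'^\T$, $y,y'\in\cX$. Define the gradient set $\cG\equiv\{(\Pi\nabla_i\cH(q))_{i\le n}:q\in\cQ\}$ and
\begin{align}\label{complexity}
L\equiv\sup_{v\in\cG}\max_i|v_i|\,,\qquad \omega\equiv\frac1n\,\EE\sup_{v\in\cG}\,g\cdot v\,,
\end{align}
where $g$ is a standard Gaussian element of $(\RR^{K\times K})^n$. The number $\omega$ is the normalized gradient complexity of the kernel, in the sense of \cite{Eldan}. We call the kernel \emph{mean-field} if $L$ stays bounded and $\omega\to0$.

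\subsection{Examples}
In rank-$K$ tensor factorization, $\Phi(x)=n^{(1-p)/2}(\sum_kx_{i_1k}\cdots x_{i_pk})_{i_1,\ldots,i_p}$. Then $\cH$ depends on $q$ only through $\frac1n\sum_iq_i$. The set $\cG$ lies in a space of dimension $K^2$, so $\omega={\cal O}(n^{-1/2})$.

Next take $K=1$, $\cX=[-1,1]$, and a weight $w_e\ge0$ for each subset $e\subset\{1,\ldots,n\}$ of size $p\ge2$. \emph{Rank-one estimation on a hypergraph} is the model
\begin{align}\label{hyper}
Y_e=\sqrt{w_e}\prod_{i\in e}X_i+Z_e\,,\qquad \cH(q)=\sum_ew_e\prod_{i\in e}q_i\,.
\end{align}
The weights are deterministic and need not have any block structure or expansion.

In \emph{multi-reference alignment} one sees noisy copies of a signal of length $d$, each after an unknown cyclic shift. We take $d=2n+1$ and a real signal with zero mean, flat power spectrum and uniform phases. In the Fourier basis, $X_1,\ldots,X_n$ are then independent and uniform on the unit circle of $\RR^2$. A shift $g\in\mathbb{Z}_d$ acts by $(gX)_k=O_{kg}X_k$, where $O_j$ is the rotation of angle $2\pi j/d$. The data are
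\begin{align}\label{mra}
y_j=g_jX+\sigma z_j\,,\qquad 1\le j\le N\,,
\end{align}
with independent uniform shifts $g_j$ and standard Gaussian vectors $z_j\in\RR^{2n}$. At fixed $d$ and large noise the sample complexity for generic signals is of order $\sigma^6$ \cite{PWBRS}. The dependence on the dimension is studied, at the level of rates, in \cite{RBO,DFZ}. The model \eqref{mra} is not of the form \eqref{model}, but we will show that it is equivalent to one.

\subsection{The Nishimori identity and concavity}
Let $D$ be any data, $\langle-\rangle_D$ the posterior expectation and $m\equiv\EE[X|D]$. A \emph{replica} $x$ is a posterior sample, independent of $X$ given $D$. The pairs $(X,D)$ and $(x,D)$ have the same law, which is the Nishimori identity. It gives
\begin{align}\label{nishi}
\EE\,Q_i=\EE[m_im_i^\T]\,,\qquad \EE\,\cH(Q)=\EE\,|\langle\Phi\rangle_D|^2\,.
\end{align}
In particular $\EE\,Q\in\cQ_+$, and $\EE\,Q$ increases in the order $\succeq$ when data are added. We also use the following known result.

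\begin{lemma}[Concavity in the matrix signal-to-noise ratio \cite{PP,RPD}]\label{lem:concave}
Let $S$ be a bounded random vector in $\RR^r$. For $A$ positive semidefinite, let $\Sigma$ be the covariance matrix of $S$ given $D$ and $A^{1/2}S+Z$, with $Z$ independent standard Gaussian noise. The function $A\mapsto I(S;A^{1/2}S+Z|D)$ is twice continuously differentiable on the positive semidefinite cone. Its gradient is $\frac12\EE\,\Sigma$, and its second derivative in a symmetric direction $B$ is $-\frac12\EE\Tr(B\Sigma B\Sigma)\le0$.
\end{lemma}

The inequalities that we draw from this lemma also hold for signals in $\ell^2$. One applies them to the first $r$ coordinates and lets $r\to\infty$, using monotone and martingale convergence.

\section{The site-dependent Gaussian channel perturbation}\label{sec:pert}
We give each component its own signal-to-noise matrix. For $\lambda\in\cS_+$, the side information $R^\lambda$ and its log-likelihood are
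\begin{align*}
R^\lambda_i=\lambda_i^{1/2}X_i+Z_i'\,,\qquad h_\lambda(x)\equiv\sum_{i=1}^n\Big(x_i^\T\lambda_iX_i+x_i^\T\lambda_i^{1/2}Z_i'-\frac12x_i^\T\lambda_ix_i\Big)\,.
\end{align*}
Each new channel uses fresh noise. Observing two channels $R^\lambda$ and $R^u$ is equivalent to observing $R^{\lambda+u}$. Put $M_i\equiv\EE[X_iX_i^\T]$. For any data $D$, define the free entropy gained from the side channel,
\begin{align*}
f_D(\lambda)\equiv\EE\ln\langle e^{h_\lambda}\rangle_D=\frac12\lambda\cdot M-I(X;R^\lambda|D)\,.
\end{align*}
By Lemma~\ref{lem:concave}, $f_D$ is convex and continuously differentiable. Its gradient is $\frac12q_D(\lambda)$, where $q_D(\lambda)$ is the mean overlap profile given $(D,R^\lambda)$. For the base model we write
\begin{align*}
\psi\equiv f_{\Yt}\,,\qquad \psi^*(q)\equiv\sup_{\lambda\in\cS_+}\Big\{\frac12\lambda\cdot q-\psi(\lambda)\Big\}\,.
\end{align*}
If the components are independent and $\Yt$ is absent, both are sums of $n$ single-site functions.

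As in \cite{Barbier}, we need the free energy to concentrate. We require Gaussian tails instead of a bound on the variance.

\begin{hypothesis}[Free energy concentration for the data $D$]\label{hyp}
There is a constant $C_f$ with the following property. For all $\lambda,u\in\cS_+$ with $|\lambda_i|,|u_i|\le1$ for every $i$, the variable $W=\ln\langle e^{h_u}\rangle_{D,R^\lambda}$ satisfies
\begin{align*}
\ln\EE\,e^{\theta(W-\EE W)}\le\frac12C_fn\theta^2\qquad\text{for all }\theta\in\RR\,.
\end{align*}
\end{hypothesis}

The variable $W$ is the difference of two log-partition functions, so it suffices that each of them concentrates. The next lemma covers independent components. It also covers every prior $X=G(\zeta)$ with $\zeta$ standard Gaussian and $G$ Lipschitz uniformly in $n$, such as a Lipschitz generative network with fixed weights.

\begin{lemma}[A sufficient condition]\label{lem:hyp}
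Suppose that $\Yt$ is absent. Suppose also that $\ln\EE\,e^{\theta(G(X)-\EE G(X))}\le\frac12C_0n\theta^2$ for all $\theta$ and all functions with $|G(x)-G(x')|\le\sum_i|x_i-x_i'|$. Then Hypothesis~\ref{hyp} holds, with $C_f$ depending only on $(C_0,L)$, for $D=Y$ and for $D=R^\mu$ whenever $\max_i|\Pi\mu_i|\le L$.
\end{lemma}
\begin{proof}
In both cases $W=\ln\int e^{U+h_u}dP_0-\ln\int e^{U}dP_0$, where
\begin{align*}
U(x)=t\Big(\Phi(x)\cdot\Phi(X)+\Phi(x)\cdot Z-\frac12|\Phi(x)|^2\Big)+h_\nu(x)\,,\qquad t\in\{0,1\}\,,\quad|\Pi\nu_i|\le L+1\,.
\end{align*}
The matrices $x_i(y-y')^\T$ lie in the range of $\Pi$. Replacing $X$ by $X'$ at fixed noise therefore changes $U(x)$ by at most $(2L+1)\sum_i|X_i-X_i'|$, and changes $h_u(x)$ by at most $\sum_i|X_i-X_i'|$. So the average of $W$ over the noise concentrates, by the assumption on the prior.

Now fix $X$. The gradient of $W$ in the noise of $U$ is a difference of two posterior means of $(t\Phi(x),(\nu_i^{1/2}x_i)_i)$. We have $|\Phi(x)-\Phi(x')|^2\le4Ln$ and $\sum_i(x_i-x_i')^\T\nu_i(x_i-x_i')\le4(L+1)n$. The gradient in the noise of $h_u$ has squared norm at most $n$. Gaussian concentration \cite{BLM} concludes the proof.
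\end{proof}

\subsection{Main results}
We do not average over the perturbation. For $\eps\in(0,1]$ we choose any
\begin{align}\label{contact}
\lambda^\eps\in\operatorname*{argmax}_{\lambda\in\cS_+}\Big\{f_D(\lambda)-\frac{|\lambda|^2}{2\eps}\Big\}\,.
\end{align}
A maximizer exists because $f_D$ is continuous and grows at most linearly. Below, $H(V)$ is the Shannon entropy, and $C(\cdots)$ is a constant depending only on its arguments.

\begin{theorem}[Concentration of the overlap profile]\label{thm:conc}
Let $D$ satisfy Hypothesis~\ref{hyp}. Let $Q$ be the overlap profile for the data $(D,R^{\lambda^\eps})$, and $q\equiv\EE\,Q$. Then $\lambda^\eps=\eps q/2$, so that $|\lambda_i^\eps|\le\eps/2$. For every discrete random variable $V$, which may depend on the signal, the data and the replica,
\begin{align}\label{conc1}
\frac1n\sum_{i=1}^n\EE\,\big|\EE[Q_i|V]-q_i\big|\le C(K,C_f)\Big(\frac{H(V)}{\eps^2n}\Big)^{1/4}\,.
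\end{align}
For every set $\cG$ of tuples, with $L$ and $\omega$ defined by \eqref{complexity},
\begin{align}\label{conc2}
\frac1n\,\EE\sup_{v\in\cG}\,v\cdot(Q-q)\le C(K,C_f,L)\Big(\frac\omega\eps\Big)^{1/3}\,.
\end{align}
\end{theorem}

Concentration of the usual overlap matrix is the case where $V$ records the signs of the $K^2$ entries of $\sum_i(Q_i-q_i)$. The theorem allows $V$ to carry any amount $o(n)$ of information.

Our main result is the replica formula. Define
\begin{align}\label{FRS}
J(q)\equiv\frac12\cH(q)-\psi^*(q)\,,\qquad \FRS\equiv\max_{q\in\cQ_+}J(q)=\max_{q\in\cQ_+}\inf_{\lambda\in\cS_+}\Big\{\frac12\cH(q)-\frac12\lambda\cdot q+\psi(\lambda)\Big\}\,.
\end{align}

\begin{theorem}[Replica formula]\label{thm:formula}
Consider the model \eqref{model}, \eqref{kernel}. Assume Hypothesis~\ref{hyp}, with a common $C_f$, for $D=(\Yt,Y)$ and for $D=(\Yt,R^\mu)$ whenever $\mu\in\cS_+$ and $\max_i|\Pi\mu_i|\le L$. Then, for every $n$,
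\begin{align}\label{formula}
\Big|\,I(X;Y|\Yt)-\Big(\frac12\EE\,|\Phi(X)|^2-\FRS\Big)\Big|\le C(K,C_f,L)\,n\,\omega^{1/4}\,.
\end{align}
Moreover:
\begin{itemize}
\item[$i)$] $\FRS$ is the largest value of $\frac12\cH(q)-\frac12\lambda\cdot q+\psi(\lambda)$ over the solutions of the state evolution equations $\lambda=\nabla\cH(q)$, $q=2\nabla\psi(\lambda)$.
\item[$ii)$] Suppose $\omega>0$ and take $\eps=\min(1,\omega^{1/4})$, $D=(\Yt,Y)$. The mean profile $q$ of Theorem~\ref{thm:conc} satisfies $J(q)\ge\FRS-C(K,C_f,L)n\omega^{1/4}$.
\end{itemize}
\end{theorem}

The theorem reduces any mean-field observation to a denoising problem for the base model. The base model may itself have first order transitions. Thus, even for finite-rank tensors, the differentiability assumption of \cite{CMX} is unnecessary under Hypothesis~\ref{hyp}. Statement $ii)$ locates the minimum mean-square error matrices $M_i-q_i$ of the individual components.

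We now state the two applications. In \eqref{hyper}, let the $X_i$ be i.i.d.\ with law $P$ and $\rho\equiv\EE X_1^2$. Let $\psi_P,\psi_P^*$ be the functions $\psi,\psi^*$ of a single component. Put
\begin{align*}
w_{ij}\equiv\sum_{e\ni i,j}w_e\,,\qquad\Delta\equiv\frac1n\sum_i\sum_{j\ne i}w_{ij}^2\,.
\end{align*}

\begin{theorem}[Arbitrary hypergraphs]\label{thm:hyper}
Suppose that $\sum_{e\ni i}w_e\le t$ for all $i$. Then
\begin{align}\label{hyperformula}
\Big|\,I(X;Y)-\frac{\rho^p}2\sum_ew_e+\max_{q\in[0,1]^n}\Big\{\frac12\sum_ew_e\prod_{i\in e}q_i-\sum_i\psi_P^*(q_i)\Big\}\Big|\le C(p,t)\,n\,\Delta^{\frac1{8(p-1)}}\,.
\end{align}
If all the weighted degrees equal $t$, the maximum equals $n\max_{q\in[0,1]}\{\frac{t}{2p}q^p-\psi_P^*(q)\}$. Conversely, if $p=2$, $t\le1$ and $P$ is uniform on $\{-1,1\}$, the left side of \eqref{hyperformula} is at least $n\Delta/16$.
\end{theorem}

Hence every sequence of regular graphs of diverging degree has the same limiting mutual information as the complete graph, for every prior on $[-1,1]$ and every $t$. This includes hypercubes and lattice tori of growing dimension. The converse shows that, for graphs, the condition $\Delta\to0$ cannot be weakened.

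For multi-reference alignment, let $I_0$ be the modified Bessel function and $z$ a standard Gaussian vector in $\RR^2$. Define
\begin{align*}
\psi_\circ(s)\equiv\EE\ln I_0\big(|sX_1+\sqrt s\,z|\big)-\frac s2\,,\quad\ \psi_\circ^*(\tau)\equiv\sup_{s\ge0}\Big\{\frac{s\tau}2-\psi_\circ(s)\Big\}\,,\quad\ \xi(c)\equiv\sum_{p\ge3}\frac{a^{p-3}c^p}{p!}\,.
\end{align*}
The signal can only be recovered up to a shift, so we measure performance by
\begin{align*}
{\cal R}_n\equiv\sup_{\widehat X}\ \frac1n\,\EE\max_{g\in\mathbb{Z}_d}\,(gX)\cdot\widehat X\,.
\end{align*}
The supremum is over the possibly randomized estimators based on $y=(y_j)_{j\le N}$ with $|\widehat X|^2\le n$.

\begin{theorem}[Multi-reference alignment]\label{thm:mra}
In \eqref{mra}, let $n\to\infty$ with $n/\sigma^2\to a\in[0,\infty)$ and $Nn^2/(d\sigma^6)\to\alpha\in(0,\infty)$. Then
\begin{align*}
\frac1nI(X;y)\longrightarrow\frac\alpha2\xi(1)-\max_{\tau\in[0,1]}\Big\{\frac\alpha2\xi(\tau)-\psi_\circ^*(\tau)\Big\}\,.
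\end{align*}
The number $\alpha_c\equiv\inf_{0<\tau\le1}2\psi_\circ^*(\tau)/\xi(\tau)$ is positive and finite. If $\alpha<\alpha_c$ then ${\cal R}_n\to0$. If $\alpha>\alpha_c$ then $\liminf{\cal R}_n>0$.
\end{theorem}

Weak recovery thus becomes possible exactly at $N\sim2\alpha_c\,\sigma^6/n$. To our knowledge this is the first sharp constant for the $\sigma^6$ law.

Let us also say what is not proved. The exponents in our bounds are not claimed to be optimal, and we make no algorithmic claim. Observations whose kernel is not mean-field, such as those on a graph of bounded degree or in a generalized linear model with $\Theta(n)$ samples, may be part of $\Yt$. In that case the theorem does not compute their function $\psi$.

\section{Proof of concentration of the overlap profile}\label{sec:conc}
Throughout this section $D'\equiv(D,R^{\lambda^\eps})$ and $m\equiv\EE[X|D']$, and $x$ is a replica for $D'$. We may assume that $H(V)<\infty$.

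\subsection{Preliminaries: properties of the perturbation}
The optimality of $\lambda^\eps$ gives $(q/2-\lambda^\eps/\eps)\cdot(\lambda-\lambda^\eps)\le0$ for every $\lambda\in\cS_+$. The choice $\lambda=\eps q/2$ is allowed by \eqref{nishi}, and it yields $\lambda^\eps=\eps q/2$. Comparing the values of \eqref{contact} at $\lambda^\eps+u$ and at $\lambda^\eps$, we obtain
\begin{align}\label{touch}
f_{D'}(u)=f_D(\lambda^\eps+u)-f_D(\lambda^\eps)\le\frac12u\cdot q+\frac{|u|^2}{2\eps}\qquad\text{for all }u\in\cS_+\,.
\end{align}
This bound holds in all directions $u$ at once, which is the reason for the choice \eqref{contact}.

Write $\mathbf{1}\in\cS_+$ for the tuple of identity matrices. The next lemma bounds what $V$ can add to an estimator.

\begin{lemma}[Value of side information]\label{lem:side}
For any data $E$, any discrete $V$ and any $s>0$,
\begin{align*}
\frac s2\,\EE\,\big|\EE[X|E,V]\big|^2\le f_E(s\mathbf1)+H(V)\,.
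\end{align*}
\end{lemma}
\begin{proof}
The convex function $f_{E,V}$ vanishes at $0$ and lies above its tangent there. The left side is therefore at most $f_{E,V}(s\mathbf1)$. With $R=R^{s\mathbf1}$, the chain rule gives
\begin{align*}
f_{E,V}(s\mathbf1)-f_E(s\mathbf1)=I(X;R|E)-I(X;R|E,V)\le I(V;R|E)\le H(V)\,.&\qedhere
\end{align*}
\end{proof}

\subsection{Thermal fluctuations}
Let $m'\equiv\EE[X|D',x,V]$ and $m''\equiv\EE[x|D',V]$. We show that both are close to $m$. This step does not use Hypothesis~\ref{hyp}.

Apply Lemma~\ref{lem:side} with $E=(D',x)$. The replica is independent of $X$ given $D'$, so $f_E=f_{D'}$. We also have $\mathbf1\cdot q=\EE|m|^2$ and $\EE|m'|^2-\EE|m|^2=\EE|m'-m|^2$. Hence \eqref{touch} gives
\begin{align*}
\EE\,|m'-m|^2\le\frac{2H(V)}s+\frac{snK}\eps\qquad\text{for all }s>0\,.
\end{align*}
The pair $(x,D')$ has the law of $(X,D')$. We may thus apply the lemma with $x$ as the signal and $E=D'$, and get the same bound for $m''$. Optimizing over $s$ and using the Cauchy-Schwarz inequality,
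\begin{align}\label{thermal}
\frac1n\sum_i\EE\big[|m_i'-m_i|+|m_i''-m_i|\big]\le2\Big(\frac{8KH(V)}{\eps n}\Big)^{1/4}\,.
\end{align}

\subsection{Quenched fluctuations}
We now control the symmetric matrices
\begin{align*}
A_i\equiv\EE[m_im_i^\T|V]-q_i\,.
\end{align*}
They are functions of $V$, with $|A_i|\le2$ and $\EE A_i=0$. Write $A_i=A_i^+-A_i^-$ for the decomposition into positive and negative parts. We test the free energy in the direction $u(V)\equiv\frac\eps2A^+\in\cS_+$, whose blocks have norm at most $1$.

For a deterministic $u\in\cS_+$ with $|u_i|\le1$, let
\begin{align*}
\widehat W_u\equiv\EE\big[\ln\langle e^{h_u}\rangle_{D'}\,\big|\,D'\big]\,.
\end{align*}
Given $D'$, this is the function $f$ for a signal whose prior is the posterior. It lies above its tangent at $0$, so almost surely
\begin{align}\label{pointwise}
\widehat W_u\ge\frac12\sum_im_i^\T u_im_i\,.
\end{align}
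Its mean is $f_{D'}(u)$. For each value $v$ of $V$ put $G_v\equiv\widehat W_{u(v)}-f_{D'}(u(v))$. Hypothesis~\ref{hyp} and Jensen's inequality give $\EE\,e^{\theta G_v}\le e^{C_fn\theta^2/2}$.

We use a standard maximal inequality (see \cite{RZ}). If $\pi$ is the law of $V$ and $\theta>0$, then
\begin{align*}
\theta\,\EE\,G_V-H(V)=\EE\ln\big(\pi(V)e^{\theta G_V}\big)\le\ln\sum_v\pi(v)\,\EE\,e^{\theta G_v}\le\frac12C_fn\theta^2\,.
\end{align*}
Therefore $\EE\,G_V\le\sqrt{2C_fnH(V)}$. Combining this with \eqref{pointwise} and \eqref{touch} gives
\begin{align*}
\frac12\EE[u(V)\cdot A]\le\frac{\EE\,|u(V)|^2}{2\eps}+\sqrt{2C_fnH(V)}\,.
\end{align*}
The left side equals $\frac\eps4\EE|A^+|^2$, and the first term on the right equals $\frac\eps8\EE|A^+|^2$. Thus $\EE|A^+|^2\le8\eps^{-1}\sqrt{2C_fnH(V)}$.

The negative part needs no separate argument. Since $\EE A_i=0$, we have $\EE\Tr A_i^-=\EE\Tr A_i^+$. Consequently
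\begin{align}\label{quenched}
\frac1n\sum_i\EE\,|A_i|\le\frac2n\sum_i\EE\Tr A_i^+\le2\Big(\frac Kn\EE\,|A^+|^2\Big)^{1/2}\le C(K,C_f)\Big(\frac{H(V)}{\eps^2n}\Big)^{1/4}\,.
\end{align}

\subsection{Total fluctuations: proof of Theorem~\ref{thm:conc}}
Conditioning first on $(D',x,V)$ and then on $(D',V)$, we find
\begin{align*}
\EE[Q_i|V]-q_i=\EE\big[(m_i'-m_i)x_i^\T\big|V\big]+\EE\big[m_i(m_i''-m_i)^\T\big|V\big]+A_i\,.
\end{align*}
As $|x_i|,|m_i|\le1$, the bounds \eqref{thermal} and \eqref{quenched} prove \eqref{conc1}.

We turn to \eqref{conc2}. If $\omega=0$ then $\cG$ is a single point and the left side vanishes. Otherwise fix $\eta>0$ and take a maximal $\eta\sqrt n$-separated subset $\cG_\eta$ of $\cG$. Sudakov's minoration \cite{BLM} states that the Gaussian width of an $r$-separated set with $k$ points is at least $c\,r\sqrt{\ln k}$, for a universal $c>0$. Hence $\ln|\cG_\eta|\le Cn\omega^2/\eta^2$.

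Let $V$ be a maximizer of $v\cdot(Q-q)$ over $\cG_\eta$. Then $H(V)\le\ln|\cG_\eta|$. Since $|Q-q|\le2\sqrt n$, \eqref{conc1} gives
\begin{align*}
\frac1n\EE\sup_{v\in\cG}v\cdot(Q-q)\le2\eta+\frac Ln\sum_i\EE\,\big|\EE[Q_i|V]-q_i\big|\le2\eta+C(K,C_f,L)\Big(\frac\omega{\eps\eta}\Big)^{1/2}\,.
\end{align*}
The choice $\eta=(\omega/\eps)^{1/3}$ ends the proof.\qed

\section{Proof of the replica formula}\label{sec:formula}
\subsection{Preliminaries: tangent planes and fixed points}
For $t\ge0$ and $\lambda\in\cS_+$ define
\begin{align*}
F(t,\lambda)\equiv\frac t2\EE\,|\Phi(X)|^2+\frac12\lambda\cdot M-I\big(X;\sqrt t\,\Phi(X)+Z,R^\lambda\,\big|\,\Yt\big)\,.
\end{align*}
Then $F(0,\cdot)=\psi$, and \eqref{formula} is a bound on $|F(1,0)-\FRS|$. Apply Lemma~\ref{lem:concave} to $S=(\Phi(X),X)$ and use \eqref{nishi}. We get the tangent inequality
\begin{align}\label{tangent}
F(t',\lambda')\ge F(t,\lambda)+\frac{t'-t}2\,\EE\,\cH(Q)+\frac12(\lambda'-\lambda)\cdot\EE\,Q\,,
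\end{align}
where $Q$ is the overlap profile of the model with parameters $(t,\lambda)$.

By the mean value theorem, $\cH(Q)-\cH(q)=v\cdot(Q-q)$ for some $v$ in the gradient set $\cG$. The sets $\cG$ and $-\cG$ have the same $L$ and $\omega$. So, in the setting of Theorem~\ref{thm:conc},
\begin{align}\label{closure}
\big|\EE\,\cH(Q)-\cH(\EE\,Q)\big|\le n\delta\,,\qquad\delta\equiv C(K,C_f,L)(\omega/\eps)^{1/3}\,.
\end{align}

Write $q(\lambda)\equiv2\nabla\psi(\lambda)\in\cQ_+$. The convexity of $\psi$ gives
\begin{align}\label{legendre}
\psi^*(q(\lambda))=\frac12\lambda\cdot q(\lambda)-\psi(\lambda)\,.
\end{align}

\begin{lemma}[The maximum is attained at a fixed point]\label{lem:fixed}
There is a maximizer $p$ of $J$ on $\cQ_+$ such that $p=q(\mu)$, where $\mu\equiv\nabla\cH(p)\in\cS_+$.
\end{lemma}
\begin{proof}
The function $J$ is upper semicontinuous on the compact set $\cQ_+$ and finite at $q(0)$. Its maximizers thus form a nonempty compact set. Let $p$ be one that maximizes $\mathbf1\cdot p$. By \eqref{dirconv}, $\mu=\nabla\cH(p)$ belongs to $\cS_+$. Put $p'\equiv q(\mu)$.

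For $s\in(0,1]$, the inequality $J(p+s(p'-p))\le J(p)$ and the convexity of $\psi^*$ give
\begin{align*}
\frac12\big(\cH(p+s(p'-p))-\cH(p)\big)\le s\big(\psi^*(p')-\psi^*(p)\big)\,.
\end{align*}
Divide by $s$, let $s\to0$ and use \eqref{legendre}. This yields $\psi^*(p)\le\frac12\mu\cdot p-\psi(\mu)$. So $\mu$ attains the supremum that defines $\psi^*(p)$. Differentiating there in the directions of $\cS_+$ shows that $p'\succeq p$. We can now apply \eqref{dirconv}:
\begin{align*}
J(p')=\frac12\cH(p')-\frac12\mu\cdot p'+\psi(\mu)\ge\frac12\cH(p)-\frac12\mu\cdot p+\psi(\mu)=J(p)\,.
\end{align*}
Thus $p'$ is also a maximizer, and $p'\succeq p$. By the choice of $p$, we have $p'=p$.
\end{proof}

At any solution of the state evolution equations, the expression in statement $i)$ equals $J(q)$ by \eqref{legendre}. Lemma~\ref{lem:fixed} therefore proves $i)$.

\subsection{Upper bound on the free entropy}
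Apply Theorem~\ref{thm:conc} to $D=(\Yt,Y)$, and let $q=\EE\,Q$. Use \eqref{tangent} at the point $(1,\lambda^\eps)$, with $(t',\lambda')=(0,\lambda)$. Since $F(1,\cdot)$ is nondecreasing, we get for every $\lambda\in\cS_+$
\begin{align*}
F(1,0)\le F(1,\lambda^\eps)\le\frac12\EE\,\cH(Q)+\frac12\lambda^\eps\cdot q+\psi(\lambda)-\frac12\lambda\cdot q\,.
\end{align*}
Here $\lambda^\eps\cdot q=\eps|q|^2/2\le\eps n/2$. Taking the infimum over $\lambda$ and using \eqref{closure},
\begin{align}\label{upper}
F(1,0)\le J(q)+n(\eps+\delta)\le\FRS+n(\eps+\delta)\,.
\end{align}

\subsection{Lower bound on the free entropy}
Let $(p,\mu)$ be given by Lemma~\ref{lem:fixed}. The base model may be at a phase transition at $\mu$, and then its overlap need not concentrate there. We move to a nearby point where it does. The move only adds information, so \eqref{dirconv} controls its effect.

Since $|\Pi\mu_i|\le L$, Theorem~\ref{thm:conc} applies to $D=(\Yt,R^\mu)$. Let $\lambda^\eps$ be its perturbation. The perturbed model has parameters $(0,\mu+\lambda^\eps)$, and its mean profile satisfies
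\begin{align*}
q\equiv q(\mu+\lambda^\eps)\succeq q(\mu)=p\,.
\end{align*}
Use \eqref{tangent} at this point, with $(t',\lambda')=(1,0)$. Then use $\psi(\mu+\lambda^\eps)\ge\psi(\mu)$ and \eqref{closure}, and finally \eqref{dirconv}:
\begin{align}
F(1,0)&\ge\psi(\mu+\lambda^\eps)+\frac12\EE\,\cH(Q)-\frac12(\mu+\lambda^\eps)\cdot q\nonumber\\
&\ge\psi(\mu)+\frac12\cH(q)-\frac12\mu\cdot q-n(\eps+\delta)\nonumber\\
&\ge\psi(\mu)+\frac12\cH(p)-\frac12\mu\cdot p-n(\eps+\delta)=\FRS-n(\eps+\delta)\,.\label{lower}
\end{align}

If $\omega=0$, let $\eps\to0$. Otherwise take $\eps=\min(1,\omega^{1/4})$. As $\omega\le KL$, we have $\eps+\delta\le C(K,C_f,L)\omega^{1/4}$. The bounds \eqref{upper} and \eqref{lower} give \eqref{formula}. The first inequality in \eqref{upper}, combined with \eqref{lower}, gives $ii)$. This proves Theorem~\ref{thm:formula}.\qed

\section{Hypergraphs: proof of Theorem~\ref{thm:hyper}}\label{sec:hyper}
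Here $\cQ=[-1,1]^n$ and $L\le t$, and Lemma~\ref{lem:hyp} applies. To prove \eqref{hyperformula} it remains to bound $\omega$. We may assume $\Delta>0$.

Let $S$ contain each index independently with probability $\theta\in(0,1]$. Put $q_i^S\equiv q_i/\theta$ for $i\in S$ and $q_i^S\equiv0$ otherwise. The gradient is affine in each coordinate, so $\nabla\cH(q)=\EE_S\nabla\cH(q^S)$.

For fixed $S$, the maximum of $g\cdot\nabla\cH(q^S)$ over $q\in\cQ$ is attained at one of $2^{|S|}$ sign patterns. The weights are nonnegative, so each pattern gives a Gaussian variable of variance at most $|\nabla\cH(\mathbf1^S)|^2$. Moreover
\begin{align*}
\EE_S\big(\nabla_i\cH(\mathbf1^S)\big)^2=\sum_{e,e'\ni i}w_ew_{e'}\,\theta^{1-|e\cap e'|}\le t^2+\theta^{1-p}\sum_{j\ne i}w_{ij}^2\,.
\end{align*}
The bound on the maximum of Gaussian variables and the Cauchy-Schwarz inequality give
\begin{align*}
\omega\le\frac1n\EE_S\Big[\sqrt{2|S|\ln2}\;|\nabla\cH(\mathbf1^S)|\Big]\le\sqrt{2\theta\,(t^2+\theta^{1-p}\Delta)}\,.
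\end{align*}
Choose $\theta=\min(1,\Delta^{1/(p-1)})$ and note that $\Delta\le(p-1)t^2$. Then $\omega\le C(p,t)\Delta^{1/(2p-2)}$, and Theorem~\ref{thm:formula} gives \eqref{hyperformula}.

Suppose that all degrees equal $t$. The inequality $\prod_{i\in e}q_i\le\frac1p\sum_{i\in e}q_i^p$ gives $\cH(q)\le\frac tp\sum_iq_i^p$ on $[0,1]^n$, with equality for constant profiles. This proves the scalar formula.

For the converse, let $P$ be uniform on $\{-1,1\}$. Lemma~\ref{lem:concave} gives $\psi_P''\le1/2$, and $\psi_P(0)=\psi_P'(0)=0$. So $\psi_P(\lambda)\le\lambda^2/4$ and $\psi_P^*(q)\ge q^2/4$. If $p=2$ and $t\le1$, the maximum in \eqref{hyperformula} is therefore $0$.

On the other hand, the best linear estimator shows that $2\psi_P'(\lambda)\ge\lambda/(1+\lambda)$. Hence $\psi_P(w)\ge w^2/8$ for $w\le1$. The observations are independent given $X$, and each $X_iX_j$ has law $P$. Thus
\begin{align*}
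I(X;Y)\le\sum_eI(X;Y_e)=\sum_e\Big(\frac{w_e}2-\psi_P(w_e)\Big)\le\frac12\sum_ew_e-\frac{n\Delta}{16}\,.
\end{align*}
This ends the proof.\qed

\section{Multi-reference alignment: proof of Theorem~\ref{thm:mra}}\label{sec:mra}
\subsection{Reduction to a Gaussian channel}
Many weak observations behave like a Gaussian channel. This is the channel universality of \cite{KXZ,DAM}. We need a version in which each observation may depend on the whole signal.

\begin{proposition}[Weak observations]\label{prop:weak}
Given $X=x$, let $y_1,\ldots,y_N$ be i.i.d.\ and independent of $\Yt$, with density $\ell_x$ with respect to a probability measure $\nu$ on a Euclidean space. Put $\kappa\equiv\sup_x\int|\ell_x-1|^3d\nu$ and $\Phi(x)\equiv\sqrt N(\ell_x-1)\in L^2(\nu)$. Then
\begin{align*}
\big|I(X;y|\Yt)-I(X;\Phi(X)+Z|\Yt)\big|\le3N\kappa\,.
\end{align*}
\end{proposition}
\begin{proof}
The Gaussian channel is equivalent to $N$ independent observations of $\ell_X-1$ in standard noise. We exchange the observations one at a time. Let $\langle-\rangle$ be the posterior given all observations except the one being exchanged, and put $v\equiv\langle\|\ell_x-\langle\ell_x\rangle\|_{L^2(\nu)}^2\rangle$.

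The information in one sample is $\int\big(\langle\ell_x\ln\ell_x\rangle-\langle\ell_x\rangle\ln\langle\ell_x\rangle\big)d\nu$. For $r\ge-1$ we have $|(1+r)\ln(1+r)-r-r^2/2|\le|r|^3$. With Jensen's inequality, this gives
\begin{align}\label{onesample}
\Big|\text{information in one sample}-\frac v2\Big|\le2\kappa\,.
\end{align}
Every posterior covariance of $\ell_X$ has trace at most $\kappa^{2/3}$. By Lemma~\ref{lem:concave}, the information in one Gaussian observation differs from $v/2$ by at most $\min(\kappa^{4/3},\kappa^{2/3})\le\kappa$. Summing over the $N$ exchanges proves the claim.
\end{proof}

From now on $a=n/\sigma^2$ and $\alpha=Na^3/(nd)$ denote the values at size $n$. They are bounded, and the constants below are uniform in $n$. The density of $y_j/\sigma$ with respect to the standard Gaussian measure $\nu$ is
\begin{align*}
\ell_x(z)=\frac1d\sum_g\exp\Big(\frac{(gx)\cdot z}\sigma-\frac a2\Big)\,,\qquad\text{and}\qquad\int\ell_x\ell_{x'}\,d\nu=\frac1d\sum_ge^{ac_g}\,,\quad c_g\equiv\frac{x\cdot(gx')}n\,.
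\end{align*}
By Parseval's identity, for all $x,x'\in\cX^n$,
\begin{align}\label{parseval}
\sum_gc_g=0\,,\qquad\sum_gc_g^2=\frac d{2n}\le\frac32\,.
\end{align}
It follows that $\|\ell_x-1\|_2^2\le Ca^2/d$.

The function $\ell_x$ is the image, under the Ornstein-Uhlenbeck operator of correlation $1/\sqrt3$, of the same function with $\sigma$ replaced by $\sigma/\sqrt3$. This operator is a contraction from $L^2(\nu)$ to $L^4(\nu)$, by Nelson's hypercontractivity theorem \cite{Janson}. Hence $\|\ell_x-1\|_4^2\le Ca^2/d$, and
\begin{align}\label{kappa}
N\kappa\le CNa^3d^{-3/2}={\cal O}(\sqrt n)\,.
\end{align}

\subsection{The mutual information}
We compute the mutual information in the presence of a side channel $R^{s\mathbf1}$, for fixed $s\ge0$. By Proposition~\ref{prop:weak} and \eqref{kappa}, we may replace $(y,R^{s\mathbf1})$ by a Gaussian observation of $(\Phi(X),\sqrt sX)$. By \eqref{parseval}, its kernel is
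\begin{align}\label{mrakernel}
\cH(q)=\frac{Na^2}{4n}+\alpha n\sum_g\xi(c_g(q))+s\sum_k\Tr q_k\,,\qquad c_g(q)\equiv\frac1n\sum_kq_k\cdot O_{kg}\,.
\end{align}
This has the form \eqref{kernel}. Indeed, if $U_g$ is the orthogonal matrix of the shift $g$, then $\sum_gc_g(q)^p=n^{-p}\,q^{\otimes p}\cdot\sum_gU_g^{\otimes p}$, and $\frac1d\sum_gU_g^{\otimes p}$ is an orthogonal projection.

The kernel is mean-field. By convexity, $|c_g(q)|\le1$ and $\sum_gc_g(q)^2\le3/2$ on all of $\cQ$. We have $|\xi'(c)|\le e^ac^2/2$ for $|c|\le1$, and
\begin{align*}
\nabla\cH(q)=s\mathbf1+\alpha\sum_g\xi'(c_g(q))\,(O_{kg})_{k\le n}\,.
\end{align*}
So $\cG-s\mathbf1$ lies in a bounded multiple of the convex hull of the $2d$ points $\pm(O_{kg})_k$, each of norm $\sqrt{2n}$. Therefore $L={\cal O}(1)$ and $\omega={\cal O}(\sqrt{\ln n/n})$. Lemma~\ref{lem:hyp} and Theorem~\ref{thm:formula} apply.

It remains to evaluate $\FRS$. Let $\psi_1$ be the single-site function, so that $\psi_1(sI_2)=\psi_\circ(s)$. Restricting the supremum to multiples of $I_2$ gives $\psi_1^*(q_k)\ge\psi_\circ^*(\Tr q_k)$. Equality holds when $q_k$ is a multiple of $I_2$, because $\psi_1$ is convex and invariant under conjugation by rotations.

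Let $q\in\cQ_+$ and $\tau_k\equiv\Tr q_k\in[0,1]$. Extend this to $\mathbb{Z}_d$ by $\tau_{-k}=\tau_k$ and $\tau_0=0$. Since $q_k$ is symmetric, $c_g(q)=\frac1{2n}\sum_{k\in\mathbb{Z}_d}\tau_ke^{2\pi {\rm i}kg/d}$. For $p\ge3$, the inequality of arithmetic and geometric means gives
\begin{align*}
\sum_gc_g(q)^p=\frac d{(2n)^p}\sum_{k_1+\cdots+k_p=0}\tau_{k_1}\cdots\tau_{k_p}\le\Big(\frac d{2n}\Big)^{p-1}\frac1n\sum_{k=1}^n\tau_k^p\,.
\end{align*}
Summing over $p$, we get $\sum_g\xi(c_g(q))\le\frac1n\sum_{k\le n}\xi(\tau_k)+{\cal O}(1/n)$. For the constant profile $q_k=\tau I_2/2$ we have $c_0=\tau$ and $c_g=-\t/(2n)$ for $g\ne0$, so this bound is attained up to ${\cal O}(1/n)$.

The constant in \eqref{mrakernel} cancels in \eqref{formula}. With $a$ and $\alpha$ now at their limits, we conclude that
\begin{align}\label{mraside}
\frac1nI(X;y,R^{s\mathbf1})\longrightarrow\frac{\alpha\xi(1)+s}2-\varphi(s)\,,\qquad\varphi(s)\equiv\max_{\tau\in[0,1]}\Big\{\frac{\alpha\xi(\tau)+s\tau}2-\psi_\circ^*(\tau)\Big\}\,.
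\end{align}
The case $s=0$ is the first claim of the theorem.

\subsection{The recovery threshold}
Lemma~\ref{lem:concave} gives $\psi_\circ''\le1/2$, and $\psi_\circ(0)=\psi_\circ'(0)=0$. So $\psi_\circ^*(\tau)\ge\tau^2/4$. Since $\xi(\tau)\le\xi(1)\tau^3$ on $[0,1]$, we have $\alpha_c>0$. Also $2\psi_\circ'(s)\to1$ as $s\to\infty$. Thus $\psi_\circ^*$ is finite on $[0,1)$, and $\alpha_c<\infty$.

Let $\alpha<\alpha_c$ and $\gamma\equiv1-\alpha/\alpha_c$. Then $\varphi(0)=0$, and
\begin{align*}
\varphi(s)\le\max_\tau\Big\{\frac{s\tau}2-\frac{\gamma\tau^2}4\Big\}\le\frac{s^2}{4\gamma}\,.
\end{align*}
Consider an estimator with performance $r\ge0$. By fixing its randomness we may take it deterministic. Let $V$ be the shift that best aligns $X$ with it. Then $H(V)\le\ln d$, and the Cauchy-Schwarz inequality gives $\EE\,|\EE[X|y,V]|^2\ge r^2n$. By Lemma~\ref{lem:side} and \eqref{mraside},
\begin{align*}
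\frac s2r^2\le\frac{f_y(s\mathbf1)+\ln d}n=\varphi(s)-\varphi(0)+o(1)\,,
\end{align*}
uniformly over estimators. Thus $\limsup{\cal R}_n^2\le s/(2\gamma)$ for every $s>0$, and ${\cal R}_n\to0$.

Now let $\alpha>\alpha_c$, so that $\varphi(0)>0$. Take as estimator a replica $x$ for the data $y$. The samples are i.i.d.\ given $X$, so an extra sample satisfies $N\,I(X;y_{N+1}|y)\le I(X;y)$. By \eqref{onesample}, \eqref{kappa} and the Nishimori identity,
\begin{align*}
N\,I(X;y_{N+1}|y)=\frac12\EE\,|\Phi(X)-\langle\Phi\rangle_y|^2+o(n)=\frac{\alpha n}2\Big(\xi(1)-\EE\sum_g\xi(c_g(Q))\Big)+o(n)\,.
\end{align*}
Comparing with \eqref{mraside} at $s=0$ gives $\liminf\EE\sum_g\xi(c_g(Q))\ge2\varphi(0)/\alpha$.

Finally, $\xi(c)\le0$ for $c\le0$, and $\xi(c)\le\xi(1)c^3$ for $c\in[0,1]$. So \eqref{parseval} implies $\sum_g\xi(c_g)\le\frac32\xi(1)\max_gc_g$. Hence $\liminf{\cal R}_n\ge4\varphi(0)/(3\alpha\xi(1))>0$.\qed

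\end{document}
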